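# Persistence Sets Determine Riemannian Manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** The persistence set $\mathbf D_{n,k}(X)$ of a compact metric space $X$ consists of the degree $k$ Vietoris–Rips persistence diagrams of its subsets with at most $n$ points. Gómez and Mémoli asked whether these invariants are complete on some rich class of spaces. We prove that (1) the degree 1 persistence sets determine every closed Riemannian manifold of dimension at least 3 up to isometry, (2) in each dimension $m\ge2$, a single persistence set, with $n$ depending only on $m$, is a complete invariant on an open dense set of metrics, and (3) for solids in $\mathbb R^m$, $m\ge3$, inclusion of the degree 1 persistence sets is equivalent to inclusion up to a rigid motion. The proofs use configurations whose diagrams display more distances than the points have degrees of freedom.

## 1 Introduction

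Gromov's curvature sets, the collections of distance matrices of $n$-tuples of points, determine a compact metric space up to isometry [10]. Vietoris–Rips persistence diagrams are stable and computable, but different spaces often share them.

**Curvature sets over persistence diagrams.** Gómez and Mémoli [7] combined the two constructions by replacing each distance matrix with its persistence diagram in a fixed degree. They proved that the resulting *persistence sets* are stable, and that $\mathbf D_{4,1}$ detects the curvature of model surfaces and the homotopy type of certain metric graphs. Their first open question asks for rich families of spaces on which
$$\sup_{n,k}\ d_{\mathcal H}\big(\mathbf D_{n,k}(X),\mathbf D_{n,k}(Y)\big)\tag{1}$$
is a metric.

The difficulty is that so much is forgotten. A diagram shows only some distances, and does not say which pairs realize them. A persistence set does not record how often a diagram occurs, or which diagrams in different degrees come from the same subset. We show that a Riemannian manifold can nevertheless be recovered.

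### 1.1 Contributions

All manifolds are smooth and connected.

**Completeness in dimension at least three.**

> **Theorem A.** Let $M$ and $M'$ be closed Riemannian manifolds with $\dim M\ge3$. If $\mathbf D_{n,1}(M)=\mathbf D_{n,1}(M')$ for all $n$, then $M$ and $M'$ are isometric.

Thus (1) is a metric on the isometry classes of these manifolds, with no curvature or genericity assumption. The persistence measures of [3, 7] are supported exactly on the persistence sets, so they too determine the manifold, for any fully supported sampling measure.

**One persistence set suffices generically.** Say that $x\in M$ and $x'\in M'$ *have the same jet* if the two metrics have the same Taylor series in suitable normal coordinates at these points. Call a closed $m$-manifold *generic* if
$$\Sigma_M=(\mathrm{Scal},\ \Delta\mathrm{Scal},\ \dots,\ \Delta^{2m}\mathrm{Scal}):M\to\mathbb R^{2m+1}$$
is an embedding. Generic metrics form an open dense set in the $C^\infty$ topology (Lemma 4.3).

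> **Theorem B.** For each $m\ge2$ there is $n=n(m)$ with the following property. Let $M,M'$ be closed Riemannian $m$-manifolds with $\mathbf D_{n,4}(M)=\mathbf D_{n,4}(M')$. Then every point of either manifold has the same jet as some point of the other. If $M$ is generic, then $M'$ is a Riemannian cover of $M$. If both are generic, they are isometric.

This includes surfaces. For $m\ge3$, degree 4 can be replaced by degree 1 (Remark 7.2).

**A converse to functoriality.** An isometric embedding induces inclusions of persistence sets [7]. For solids the converse holds.

> **Theorem C.** Let $m\ge3$, let $X\subset\mathbb R^m$ be the closure of a bounded connected open set, and let $Y\subset\mathbb R^m$ be compact. Then $\mathbf D_{n,1}(X)\subset\mathbf D_{n,1}(Y)$ for all $n$ if and only if a rigid motion takes $X$ into $Y$.

**Method.** We build open families of $n$-point configurations whose diagrams display an overdetermined set of distances. Another manifold that reproduces these diagrams with $n$ points must reproduce almost the same graph of distances, and then the same local geometry. For Theorem A the configuration is a thin wire along an arbitrary curve. It forces the second manifold to roll along that curve and to close up wherever the curve does.

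### 1.2 Related work

The closest work is that of Beers, Harrington, Leygonie, Lim and Theran [2]. They attach to a Euclidean point cloud the graph of pairs whose distances appear in its barcodes. They prove that a generic cloud is determined by its barcodes in all degrees when this graph is globally rigid. Their proof uses the unlabeled rigidity theorem of Gortler, Theran and Thurston [9], which extends work of Boutin and Kemper [4]. We take from these papers the idea of treating bar endpoints as unlabeled edge lengths. Their algebraic methods require a known ambient space. Here the ambient space is the unknown, and it is only smooth.

The inverse theorems of Solomon, Wagner and Bendich [15] use diagrams indexed by the subsets that produced them. Lim, Mémoli and Okutan [13] characterize round spheres by their barcodes under a curvature bound. Mémoli and Needham [14] study inverse problems for distance distributions.

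Two-cluster configurations with many bars appear in Goff [6], and the relation between degree 1 births and local minima of the distance is studied by Goričan and Virk [8]. Our last step follows the classical argument of Cartan and Ambrose [1].

## 2 Background

### 2.1 Persistence sets

For a finite metric space $A$, the complex $\mathrm{VR}_r(A)$ consists of the subsets of diameter at most $r$. Let $\mathrm{dgm}_k(A)$ be the degree $k$ persistence diagram over a fixed field. For compact $X$,
$$\mathbf D_{n,k}(X)=\{\mathrm{dgm}_k(A):A\subset X,\ 1\le|A|\le n\}.$$
By stability this is a continuous image of $X^n$. It is therefore compact in the bottleneck distance, and persistence sets at Hausdorff distance zero are equal.

Every positive birth or death time is a distance in $A$. A pair of points is *visible in degree $k$* if its distance is a birth or death time of $\mathrm{dgm}_k(A)$. When all distances are distinct, visibility depends only on their order.

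### 2.2 Riemannian geometry

Throughout, $M$ and $M'$ are complete Riemannian manifolds with $\dim M'\le\dim M=m$. We fix a nonempty connected open set $\Omega\subset M$ with compact closure $X$, and a compact set $Y\subset M'$. Both $X$ and $Y$ carry the restricted distances. A length is *short* if it is less than the injectivity radius at every point of $X$ and $Y$.

Write $\log_x=\exp_x^{-1}$. The gradient of $\frac12d(\cdot,y)^2$ at $x$ is $-\log_xy$. Also $d(\exp_x)_\zeta$ differs from parallel transport by $O(|\zeta|^2)$.

When $\dim M'=m$, let $Q$ be the manifold of linear isometries $T_xM\to T_yM'$. A Lipschitz curve $I(s)$ in $Q$, lying over curves $\alpha$ in $M$ and $\alpha'$ in $M'$, is a *rolling* if $\dot\alpha'=I\dot\alpha$ and $I(s)$ commutes with parallel transport. Rollings are the curves tangent almost everywhere to a smooth distribution on $Q$. Each Lipschitz curve $\alpha$ has a unique rolling with a given initial value, and geodesics roll to geodesics.

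## 3 From unlabeled lengths to local isometries

### 3.1 Labelings

Let $(V,E)$ be a graph with $n$ vertices. For $A=(a_v)\in\Omega^V$, let $\ell_e(A)$ be the distance between the ends of $e$. Call $A$ *regular* if

- its pairwise distances are positive and distinct;
- its edges are short;
- at each vertex, any $m$ or fewer edges have linearly independent directions.

Regularity is an open condition. It is dense among configurations with short edges, because an edge can be shortened or turned by moving one end.

Fix $V_0\subset V$ and put $c=m|V_0|$. Let $U$ be a small neighborhood of a regular configuration, with the points of $V_0$ frozen. Thus $\dim U=mn-c$.

**Definition 3.1.** A *labeling* is an injective map $\sigma$ from $E$ to the two-element subsets of $[n]=\{1,\dots,n\}$. For $B=(b_j)\in(M')^n$ and $\sigma(e)=\{i,j\}$, put $\ell'_e(B)=d_{M'}(b_i,b_j)$. The labeling is *admissible* if
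$$U_\sigma=\{A\in U:\ \ell(A)=\ell'(B)\text{ for some }B\in Y^n\}$$
has positive measure.

**Lemma 3.2.** If every edge is visible in degree $k$ on $U$, and $\mathbf D_{n,k}(X)\subset\mathbf D_{n,k}(Y)$, then an admissible labeling exists.

*Proof.* Each $A\in U$ shares its diagram with some $B\in Y^n$. The distinct numbers $\ell_e(A)$ are then distances in $B$. So the finitely many relatively closed sets $U_\sigma$ cover $U$. ∎

Say that $F\subset E$ *spans* if the vertices outside $V_0$ can be placed one at a time, each using $m$ edges of $F$ to vertices of $V_0$ or vertices already placed. The $mn-c$ edges used form a *basis* $F_0$. The length map $\ell_{F_0}:U\to\mathbb R^{F_0}$ is a local diffeomorphism, since its Jacobian is block triangular with invertible diagonal blocks.

**Lemma 3.3.** Let $\sigma$ be admissible. Suppose that $F\subset E$ spans after adding $s$ edges, and that $t$ labels occur in no $\sigma(e)$ with $e\in F$. Then
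$$mn-c-s\le(n-t)\dim M'.$$

*Proof.* Take a basis $F_0$ with $|F_0\setminus F|\le s$. The set $\ell_{F_0}(U_\sigma)$ has positive measure, and hence so does its projection to $\mathbb R^{F_0\cap F}$. That projection lies in a Lipschitz image of $Y^{n-t}$. ∎

### 3.2 Flat edges

For the rest of this section, $\dim M'=m$. Given $E_1\subset E$, a vertex $v$ is *matched in $E_1$* if there is a label $\hat v$ such that, for every $e\in E_1$,
$$\hat v\in\sigma(e)\iff v\in e.$$

**Proposition 3.4.** Let $\sigma$ be admissible, and let $E=E_1\sqcup E_2$, where the edges of $E_2$ are pairwise disjoint. Let $J\subset V\setminus V_0$ consist of vertices matched in $E_1$. Suppose that $E_1$ has a basis in which no vertex of $J$ is used to place another vertex.

Then there are $A\in U$ and $B\in Y^n$ with $\ell(A)=\ell'(B)$, and smooth germs $g_v:(M',b_{\hat v})\to(M,a_v)$ for $v\in J$, with properties (a) and (b) below. Call an edge $vv'\in E_1$ with ends in $J$ *flat* if
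$$d_M(g_v(x),g_{v'}(y))^2-d_{M'}(x,y)^2\tag{2}$$
vanishes to infinite order at $(b_{\hat v},b_{\hat v'})$.

(a) Among any pairwise disjoint edges of $E_1$ with ends in $J$, at most $c$ are not flat.

(b) Among the edges $vv'\in E_2$ with ends in $J$ and with $dg_v,dg_{v'}$ invertible, at most $4c$ have $\sigma(vv')\ne\{\hat v,\hat v'\}$.

*Proof.* Let $F_0$ be the given basis. Shrink $U$, keeping $U_\sigma$ of positive measure, so that $\ell_{F_0}$ maps it diffeomorphically onto a box. Define
$$\phi=\ell_{F_0}^{-1}\circ\ell'_{F_0},\qquad \Theta_e=(\ell_e\circ\phi)^2-(\ell'_e)^2$$
on the open subset of $(M')^n$ where $\ell'$ is smooth and $\ell'_{F_0}$ takes values in the box.

Call the points $b_{\hat v}$, $v\in J$, the *$J$-variables*. They are distinct variables, since two vertices share at most one edge. A vertex $z\notin J$ is placed using edges that avoid $J$, so $\phi_z$ depends on no $J$-variable. For $v\in J$, the only $J$-variable on which $\phi_v$ depends is $b_{\hat v}$.

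Take countably many product charts, and consider all partial derivatives of all $\Theta_e$, including those of order zero. For any $c+1$ of these functions, the set where they vanish and have independent differentials is a manifold of dimension $mn-c-1$. Its image under $\phi$ is null in $U$.

Choose $A\in U_\sigma$ outside these countably many images, and $B\in Y^n$ with $\ell'(B)=\ell(A)$. Then $\phi(B)=A$, every $\Theta_e$ vanishes at $B$, and

$(*)$ the derivatives that vanish at $B$ have differentials at $B$ spanning a space of dimension at most $c$.

Let $g_v$ be $\phi_v$ as a function of $b_{\hat v}$, with the other variables fixed at $B$.

(a) For $e=vv'\in E_1$ with ends in $J$, we have $\sigma(e)=\{\hat v,\hat v'\}$. So $\Theta_e$ depends on only these two $J$-variables, and its restriction to them is (2). If $e$ is not flat, some derivative of $\Theta_e$ vanishes at $B$ and has nonzero differential in these two variables. For disjoint edges these differentials are independent. Now apply $(*)$.

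(b) For such an edge $e$, the covector $d\Theta_e$ involves at most four $J$-variables. By $(*)$, all these covectors together involve at most $4c$ of them. If $v\in e$ but $\hat v\notin\sigma(e)$, then $d\Theta_e$ involves $b_{\hat v}$, because $dg_v$ is invertible. Disjoint edges give different vertices $v$. ∎

**Lemma 3.5.** Let $vv'$ be a flat edge of length $r$. Then $g_v$ and $g_{v'}$ are isometries to infinite order, so $a_v$ and $b_{\hat v}$ have the same jet. Put $I_v=(dg_v)^{-1}$. Rolling along the segment from $a_v$ to $a_{v'}$ takes $I_v$ to an isometry over $(a_{v'},b_{\hat v'})$ that is within $O(r^2)$ of $I_{v'}$.

*Proof.* Write $g=g_v$ and $g'=g_{v'}$, and let $\equiv$ denote equality of Taylor series. The gradient of (2) in $x$ gives
$$(dg_x)^*\log_{g(x)}g'(y)\equiv\log_xy.\tag{3}$$
Differentiating in $y$ shows that $dg$ and $dg'$ are invertible.

Substitute $y=\exp_x\eta$. By (3) and the flatness of (2),
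$$|(dg_x^*)^{-1}\eta|^2\equiv d_M(g(x),g'(y))^2\equiv|\eta|^2.$$
Two derivatives in $\eta$ give $dg_x^*dg_x\equiv\mathrm{id}$. The same holds for $g'$.

At $x=b_{\hat v}$, equation (3) now reads $g'(y)\equiv\exp_{a_v}\big(I_v^{-1}\log_{b_{\hat v}}y\big)$. Its value and first derivative at $b_{\hat v'}$ give the last assertion. ∎

## 4 Local geometry from a single persistence set

### 4.1 A configuration with quadratically many visible pairs

**Proposition 4.1.** Let $m\ge2$ and $w\ge3$. Every nonempty open subset of $\Omega$ contains a regular configuration of $6w$ points in which the edges of a complete bipartite graph $K_{w-2,w-2}$ are visible in degree 4.

*Proof.* Put $q=4w$. To the symbols $x_i,y_i,z_i$, $1\le i\le w$, assign the following numbers.

| | $\alpha$ | $\xi$ |
|---|---|---|
| $x_i$ | $i/q$ | $qi/D$ |
| $y_i$ | $q(i+\frac12)$ | $D+1/i$ |
| $z_i$ | $-qi^2D-2qi-\frac q2-2$ | $-qi^2$ |

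Let $\mu(s,t)=\alpha_s+\alpha_t-\xi_s\xi_t$. As $D\to\infty$,
$$\mu(x_i,x_j)\to\frac{i+j}q,\qquad \mu(x_i,y_j)\to q\big(j-i+\tfrac12\big)+\frac iq,\qquad \mu(z_i,y_j)=\frac{q(j-i)^2}j-2,$$
and the remaining values tend to $-\infty$. Fix $D$ so large that

- $\mu(x_i,x_j)\in(0,1)$ is strictly increasing in $i$ and in $j$;
- $\mu>1$ on the pairs $x_iy_j$ with $i\le j$ and the pairs $z_iy_j$ with $i\ne j$;
- $\mu<0$ on all other pairs.

For each symbol $s$, put $p_s=\alpha_s-\xi_s^2/2$ and define two points of the plane,
$$s^-=(-\varepsilon^2p_s,\ \varepsilon\xi_s),\qquad s^+=(1+\varepsilon^2p_s,\ \varepsilon\xi_s).$$
Points of equal sign are within $O(\varepsilon)$ of each other, and
$$|s^--t^+|^2=1+2\varepsilon^2\mu(s,t)+O(\varepsilon^4).$$
Fix a small $\varepsilon$. Shrink this configuration, map it into $M$ by an exponential map, and perturb it to be regular. Strict inequalities between distances persist.

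For $0\le l\le w$, consider the graph on $x_1,\dots,x_l,y_1,\dots,y_l,z_1,\dots,z_w$ whose edges are the pairs with $\mu>1$. Let $\Lambda_l$ be its complex of independent sets. Then $\Lambda_0$ is a simplex.

For $l\ge1$, the only neighbor of $x_l$ is $y_l$. Thus $\Lambda_l$ is the union of two cones, with apexes $x_l$ and $y_l$, which meet in the link of $y_l$. This link is the disjoint union of the point $z_l$ and the simplex on $y_1,\dots,y_{l-1}$. Hence $\Lambda_1$ is contractible and $\Lambda_l\simeq S^1$ for $l\ge2$.

The edges $x_i^-x_j^+$ enter the filtration one at a time, with no other edges in between. When $x_i^-x_j^+$ enters, its link is $\Lambda_{i-1}*\Lambda_{j-1}$. The first factor has vertices $x_l^-,y_l^+$ for $l<i$, together with all $z_l^-$. The second is defined symmetrically.

Up to homotopy, adding an edge attaches a cone on the suspension of its link. So the edge attaches a 5-cell if $i,j\ge3$, and changes nothing otherwise. After the last of these edges the complex is $\Lambda_w*\Lambda_w\simeq S^3$. Attaching a 5-cell is injective on $H_5$, so none of these cells creates a class in $H_5$. Each therefore kills a class in $H_4$. ∎

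### 4.2 Recovering the labels

Let $E$ be the edge set of this bipartite graph, let $n=6w$ and $V_0=\emptyset$, and assume $\dim M'=m$.

**Proposition 4.2.** Fix $s\ge m+1$. If $w$ is large in terms of $m$ and $s$, then every admissible labeling restricts to a graph isomorphism on some subgraph $K_{s,s}$.

*Proof.* For $F\subset E$, let $Z_F$ be the manifold of pairs $(A,B)$ at which the functions $\ell_e-\ell'_e$, $e\in F$, are smooth, vanish, and have independent differentials. By Sard's theorem, some $A\in U_\sigma$ is a regular value of every projection $Z_F\to U$.

Take $B$ with $\ell'(B)=\ell(A)$, and take $F$ maximal with $(A,B)\in Z_F$. Then $\ker d(\ell-\ell')$ is the tangent space of $Z_F$, so it projects onto $T_AU$. Hence $d\ell_A=d\ell'_B\circ\Psi$ for some linear map $\Psi$.

The graph $\sigma(E)$ has $(w-2)^2$ edges and $6w$ vertices. By the Kővári–Sós–Turán theorem [12], an $n$-vertex graph with no $K_{s,t}$ has $O_{s,t}(n^{2-1/s})$ edges. So $\sigma(E)$ contains a $K_{s,t}$ with $t$ as large as we wish. Call its $s$ vertices *hubs* and its $t$ vertices *leaves*.

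Take a leaf $j$ and any $m+1$ of its edges to hubs. Some nontrivial combination of their covectors $d\ell'_e$ has zero component at $b_j$, and so involves only hubs. The same combination of the $d\ell_e$ therefore lies in a fixed space of dimension at most $ms$. Each such combination involves at most $2(m+1)$ vertices of $V$. So all of them together involve only a set $H\subset V$ with $|H|\le2(m+1)ms$.

Discard the at most $|H|^2$ leaves that have an edge whose two ends in $V$ belong to $H$. For a remaining leaf, consider one of the combinations. Choose an edge with nonzero coefficient and an end $v\notin H$ of that edge. The component at $v$ vanishes. By regularity, all $m+1$ edges contain $v$ and have nonzero coefficients. Their other ends are distinct, so they belong to $H$.

It follows that all $s$ edges of this leaf join one vertex outside $H$ to vertices of $H$. List these ends in $H$ in the order of the hubs. If $t$ is large, $s$ leaves give the same list, and their edges form the required subgraph. ∎

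### 4.3 Proof of Theorem B

**Lemma 4.3.** On a closed manifold of dimension $m\ge2$, generic metrics form an open dense set.

*Proof.* Embeddings form an open set. For density, multiply the metric by $e^{2u}$. The new value of $\Delta^i\mathrm{Scal}$ is
$$-2(m-1)e^{-(2i+2)u}\Delta^{i+1}u+(\text{a function of the }(2i+1)\text{-jet of }u).$$
So its value and differential at a point can be prescribed through the derivatives of $u$ of orders $2i+2$ and $2i+3$. By triangularity, the 1-jet of $\Sigma_M$ is a submersive function of the $(4m+3)$-jet of $u$.

Failure to be an immersion has codimension $m+2>m$. Equality of the values at two points has codimension $2m+1>2m$. By the multijet transversality theorem [5, Chapter II], a residual set of functions $u$ avoids both. ∎

*Proof of Theorem B.* Take $X=M$, $Y=M'$ and $s=2m^2+m+1$. Choose $w$ as in Proposition 4.2 and put $n(m)=6w$. Place the configuration of Proposition 4.1 in any nonempty open set $O\subset M$. Lemma 3.2 and Proposition 4.2 give a $K_{s,s}$ on which an admissible labeling is an isomorphism.

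Keep only this subgraph and its $2s$ labels. By Fubini's theorem, we can freeze $m$ vertices on each side so that the labeling remains admissible. Now $c=2m^2$. Let $J$ consist of the other vertices. Each is matched, and can be placed using the frozen vertices on the opposite side.

There are $c+1$ disjoint edges with ends in $J$, so one is flat by Proposition 3.4. By Lemma 3.5, a point of $O$ has the same jet as a point of $M'$. Having the same jet is a closed relation. By compactness, every point of $M$ has the same jet as a point of $M'$. The converse follows by symmetry.

Suppose that $M$ is generic. For each $x'\in M'$ there is a germ $g:(M',x')\to M$ that is an isometry to infinite order. Then $\Sigma_M\circ g$ and $\Sigma_{M'}$ have the same Taylor series at $x'$. Consequently $f=\Sigma_M^{-1}\circ\Sigma_{M'}$ is defined and smooth, and $df_{x'}=dg_{x'}$. So $f$ is a local isometry, hence a Riemannian covering. If $M'$ is also generic, then $f$ is injective. ∎

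In particular, $\mathbf D_{n(m),4}$ is also a complete invariant of closed simply connected real-analytic $m$-manifolds, since these are determined by one jet [11, Chapter VI].

## 5 Persistence diagrams of wires

From now on, $m\ge3$. The configuration of Section 4 has many points that lie on no visible edge of our graph, and the second manifold may use those points freely. For global information we need long configurations with only boundedly many such points.

### 5.1 The cross-section

Let $\Gamma$ be the Cartesian product of $m-2$ cycles of even length $L\ge6m$ and a path with $6m$ vertices. The last coordinate divides $\Gamma$ into *layers* $1,\dots,6m$. The first and last are the *boundary layers*. The graph is bipartite. Vertices in boundary layers have degree $2m-3$, and the others have degree $2m-2$.

**Lemma 5.1.** For large $L$, the vertices of $\Gamma$ can be identified with points of $\mathbb R^{m-1}$ so that:

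(i) for every edge $uu'$ and every other vertex $z$, we have $\max(|z-u|,|z-u'|)>|u-u'|$;

(ii) all vertices outside layer 1 are interior to the convex hull of layer 1.

*Proof.* There is an embedding $\Phi:(\mathbb R/\mathbb Z)^{m-2}\times[0,1]\to\mathbb R^{m-1}$ with orthogonal coordinate vectors, whose last coordinate points into the region enclosed by $\Phi(\cdot,0)$. For $m=3$, use polar coordinates on an annulus. To increase $m$, move the image into an open half-space and rotate it about the bounding hyperplane.

Send the vertex $(x,y)$ to $\Phi(x/L,(y-1)/L)$. After rescaling by $L$, these points converge locally to rectangular lattices, where (i) holds. This gives (i) for large $L$.

The other layers lie at depth at least a constant times $1/L$ inside the hypersurface $\Phi(\cdot,0)$. The support functions of that hypersurface and of layer 1 differ by $O(L^{-2})$. This gives (ii). ∎

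Fix such an $L$. Fix $\varepsilon>0$ so small that, for all $u,u',z$ as in (i),
$$3\varepsilon<|u-u'|,\qquad \max(|z-u|,|z-u'|)^2>|u-u'|^2+9\varepsilon^2.\tag{4}$$
These choices depend only on $m$.

### 5.2 Wires

Let $W$ be the graph whose vertices are the pairs $(u,t)\in\Gamma\times\mathbb Z$ with $t$ of the same parity as $u$. Its edges join $(u,t)$ to $(u',t+1)$ whenever $uu'$ is an edge of $\Gamma$. We call $t$ the *level*, and the vertices with a given $u$ a *column*. *Boundary vertices* are those in boundary layers. They have degree $4m-6$, and all other vertices have degree $4m-4$.

For odd $N$, let $V$ consist of levels $0,\dots,N$ and let $V_0$ consist of levels 0 and 1. Let $E_1$ be the set of edges of $W$ between levels $1,\dots,N$. Then $c=m|\Gamma|$ depends only on $m$. Each vertex outside $V_0$ has at least $2m-3\ge m$ lower neighbors, so $E_1$ spans.

Put $h(0)=1$ and $h(t)=\lfloor3t/2\rfloor$ for $t\ge1$. The *model* places $(u,t)$ at $(u,\varepsilon h(t))\in\mathbb R^{m-1}\times\mathbb R$.

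Let $\gamma$ be a smooth embedded arc in $\Omega$, parametrized by arclength, with an orthonormal normal frame $\nu_1,\dots,\nu_{m-1}$. For small $\delta>0$, the *wire along $\gamma$* places $(u,t)$ at
$$\exp_{\gamma(s)}\Big(\delta\sum_iu_i\nu_i(s)\Big),\qquad s=\delta\varepsilon h(t).$$
Unless stated otherwise, $N$ is the largest odd number for which this is defined. We then perturb the points by $o(\delta)$ to make the configuration regular.

A *contact* of $\gamma$ is a pair of disjoint compact parameter intervals $\mathcal I,\mathcal I'$ with two properties:

- the *width* $\rho=d_M(\gamma(\mathcal I),\gamma(\mathcal I'))$ is short;
- each point at which this distance is attained is more than $2\rho$ from the part of $\gamma$ outside the interiors of $\mathcal I$ and $\mathcal I'$.

The *contact edge* is the closest pair of wire points with parameters in $\mathcal I$ and $\mathcal I'$ respectively. Given finitely many contacts with disjoint intervals, let $E_2$ be the set of contact edges and put $E=E_1\sqcup E_2$.

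**Proposition 5.2.** For small $\delta$, every edge of $E$ is visible in degree 1, and the ends of contact edges lie in layer 1.

*Proof.* As $\delta\to0$, a bounded model distance is multiplied by $(1+o(1))\delta$, uniformly along $\gamma$. Every model distance is multiplied by at least a fixed constant times $\delta$. So the strict comparisons below pass from the model to the wire.

Fix an edge $uu'$ of $\Gamma$ and put $b=|u-u'|$. The two columns are joined by a zigzag of edges of $W$. The edge between levels $t$ and $t+1$ has model length

- $b$ if $t=0$;
- $\sqrt{b^2+\varepsilon^2}$ if $t\ge2$ is even (a *rung*);
- $\sqrt{b^2+4\varepsilon^2}$ if $t$ is odd (a *diagonal*).

All other pairs between these columns have model distance at least $\sqrt{b^2+9\varepsilon^2}$. Consecutive points of a column are closer than $b$. Consider any scale up to the length of an edge of the zigzag. By (4), every edge of the Vietoris–Rips complex between the two columns belongs to the zigzag, and every triangle containing such an edge lies within the two columns.

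*Rungs.* When a rung enters, it lies in no triangle, because the neighboring diagonals are longer. Its ends are already connected through the columns and the lowest edge of the zigzag. So it creates a class in $H_1$.

*Diagonals.* Let $e$ join levels $t$ and $t+1$, with $t$ odd. Just before $e$ enters, define a cochain equal to 1 on the zigzag edges below $e$, oriented from column $u$ to column $u'$, and to 0 on all other edges. A triangle containing a zigzag edge contains two consecutive ones, on the same side of $e$. So this cochain is a cocycle.

It takes the value $\pm1$ on the 4-cycle through levels $t-1,t,t+2,t+1$ of the two columns. This cycle is present before $e$ enters, and $e$ fills it with two triangles. So $e$ kills a class in $H_1$.

*Contact edges.* As $\delta\to0$, the ends of a contact edge accumulate at points realizing the width. A third vertex of a triangle on this edge, at the scale where the edge enters, would have its parameter in $\mathcal I\cup\mathcal I'$. It would then give a closer pair, which is impossible. The wire is connected at scale $O(\delta)$, so the edge creates a class in $H_1$.

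A segment realizing the width is normal to $\gamma$. Suppose that an end of the contact edge lies outside layer 1. By Lemma 5.1(ii) and the first variation formula, some point of layer 1, at most one level away, is closer to the other end by a fixed multiple of $\delta$. This contradicts minimality. ∎

## 6 Recovering the labels of a wire

In this section, $O(1)$ denotes a bound depending only on $m$.

### 6.1 An isoperimetric inequality

Let $P$ be a set of vertices of $W$. For $v\in P$, let $\mathrm{out}(v)$ be the number of its neighbors outside $P$. Define the *cost* of $v$ as $\max(\mathrm{out}(v)-m+1,0)$, and let $\kappa(P)$ be the total cost.

**Lemma 6.1.** If $P$ is nonempty, its levels are bounded below, and $\kappa(P)\le3m-4$, then $P$ is a single boundary vertex.

*Proof.* A vertex with $\mathrm{out}(v)\ge2m-3$ costs at least 1.

Suppose that $P$ meets every layer. Group the layers into $3m$ adjacent pairs, and take a lowest vertex of $P$ in each pair. It has at least $2(m-2)+1$ lower neighbors outside $P$. The total cost is then at least $3m$, a contradiction.

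So $P$ meets some layer adjacent to a layer that it misses. Let $P^*$ be the part of $P$ in the former layer. Every vertex of $P^*$ has two neighbors in the missed layer.

Suppose that one of the cyclic coordinates takes all $L$ values on $P^*$. Group these values into adjacent pairs. A lowest vertex of $P^*$ in each pair has $\mathrm{out}\ge2+2(m-3)+1$, which is again a contradiction.

We may therefore regard $P^*$ as a subset of $\mathbb Z^{m-2}\times\mathbb Z$ that is bounded in the first factor. Within the layer, the neighbors of a vertex are obtained by adding the vectors $(\pm e_i,\pm1)$. These form $2(m-2)$ opposite pairs. Call a vertex of $P^*$ *extreme* if each opposite pair leads out of $P^*$ at least once. An extreme vertex costs at least $m-1$, so there are at most two.

If $P^*$ were infinite, take the lexicographically largest column that it meets infinitely often. All sufficiently high vertices of $P^*$ in that column would be extreme. Hence $P^*$ is finite. The vertices of its convex hull are extreme, so $P^*$ is collinear.

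If $|P^*|\ge2$, each of its two endpoints has $\mathrm{out}\ge2+4(m-2)-1$. Together they cost at least $6m-12\ge3m-3$, a contradiction. So $P^*=\{v\}$. This vertex costs at least $3m-5$ and has at most two neighbors in $P$.

We have shown in particular that every nonempty set with levels bounded below costs at least $3m-5\ge4$. But
$$\kappa(P\setminus\{v\})\le(3m-4)-(3m-5)+2=3.$$
So $P=\{v\}$. A single vertex outside the boundary layers costs $3m-3$, so $v$ is a boundary vertex. ∎

A *boundary star* is the set of all $4m-6$ edges of $W$ at a boundary vertex.

**Lemma 6.2.** There is $R=R(m)$ with the following property. Let $S_1,\dots,S_t\subset E_1$ each have at most $4m-5$ edges and contain no boundary star. Suppose that their edges are at least $R$ levels from both ends of the wire, and that edges in different sets are at least $R$ levels apart. Then $E_1\setminus\bigcup S_i$ spans after adding at most $(m-1)t$ edges.

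*Proof.* We first delete at most $m-1$ edges from each $S_i$ to obtain a set $S_i'$ such that
$$|S_i'|\le3m-4,\quad\text{and each boundary vertex meets at most }3m-6\text{ edges of }S_i'.\tag{5}$$
Call a boundary vertex *heavy* if it meets at least $3m-5$ edges of $S_i$. Two heavy vertices together meet at least $6m-11$ edges. There are three cases.

- If no vertex is heavy, delete any $m-1$ edges, or all edges if there are fewer.
- If one vertex is heavy, it meets at most $4m-7$ edges. Delete $m-1$ of them.
- Otherwise $m=3$, and there are exactly two heavy vertices. They meet four edges each, one in common. Delete that edge and one more.

We claim that $E_1\setminus\bigcup S_i'$ spans if $R$ is large. Starting from $V_0$, place vertices using these edges for as long as possible. Suppose that a nonempty set $P$ remains, with lowest level $t_0$. Each vertex of $P$ has at most $m-1$ surviving edges to the complement of $P$.

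A vertex of $P$ at level $t_0$ has at least $m$ lower neighbors, so it meets some $S_i'$. Thus, within $R/2$ levels of $t_0$, the graph agrees with $W$ and only edges of this $S_i'$ are missing.

Suppose that this happens for arbitrarily large $R$. Translate by even amounts so that $t_0\in\{0,1\}$, and pass to a subsequence on which the membership of each vertex and edge stabilizes. In the limit we obtain a nonempty set $P$ with levels bounded below, and a set $S'$ satisfying (5). Each vertex of $P$ has at most $m-1$ edges outside $S'$ leading out of $P$.

Therefore $\kappa(P)\le|S'|\le3m-4$. By Lemma 6.1, $P$ is one boundary vertex. It must meet at least $3m-5$ edges of $S'$, contradicting (5). ∎

### 6.2 Almost all boundary vertices are matched

**Proposition 6.3.** Let $\sigma$ be an admissible labeling of a wire with $n>c$ points. Then $\dim M'=m$, and all but $O(1)$ boundary vertices are matched in $E_1$.

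*Proof.* Lemma 3.3 with $F=E_1$ gives $mn-c\le n\dim M'$, so $\dim M'=m$.

For a label $j$, put $S_j=\{e\in E_1:j\in\sigma(e)\}$. Call $j$ *light* if $|S_j|\le4m-5$. Call it *exceptional* if it is light and $S_j$ contains no boundary star.

Suppose that $t$ exceptional labels satisfy the separation conditions of Lemma 6.2. Applying Lemma 3.3 to the complement of their edge sets gives
$$mn-c-(m-1)t\le m(n-t),$$
that is, $t\le c$.

Each edge belongs to exactly two sets $S_j$, and each level has $O(1)$ edges. So only $O(1)$ labels have an edge within $R$ levels of an end of the wire. Likewise, only $O(1)$ labels have an edge within $R$ levels of a given light set $S_j$. A greedy choice now shows that there are $O(1)$ exceptional labels.

Let $n_\partial$ be the number of boundary vertices. Counting degrees in the wire gives
$$\sum_j|S_j|=2|E_1|\le(4m-4)n-2n_\partial,$$
and hence
$$\sum_j\big(4m-4-|S_j|\big)\ge2n_\partial.\tag{6}$$
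Labels that are not light contribute at most 0 to this sum. Exceptional labels contribute $O(1)$ in total.

Every other label has a boundary star inside $S_j$. Different labels have different stars, since two labels share at most one edge. So there are at most $n_\partial$ such labels. Each contributes 2 if $S_j$ is exactly a boundary star, and 1 otherwise. By (6), at least $n_\partial-O(1)$ contribute 2. ∎

## 7 Global reconstruction

### 7.1 Rolling along a wire

For small $\delta$, the ends of the contact edges lie in layer 1, and are many levels from each other and from the ends of the wire. So we can choose a path $v_2,\dots,v_{N-2}$ in layer 1 that passes through all of them, with $v_t$ at level $t$.

**Proposition 7.1.** Suppose that $\mathbf D_{n,1}(X)\subset\mathbf D_{n,1}(Y)$, where $n>c$ is the number of points of the wire. Then $\dim M'=m$. Moreover, after an arbitrarily small perturbation of the wire, there is a set of at most $C(m)$ *bad* levels with the following property.

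Write $a_t$ for the position of $v_t$. For every level $t$ that is not bad, there are a point $b_t\in Y$ with the same jet as $a_t$ and a linear isometry $I_t:T_{a_t}M\to T_{b_t}M'$ such that:

(a) if $t$ and $t+1$ are not bad, rolling along the segment from $a_t$ to $a_{t+1}$ takes $I_t$ to an isometry over $(a_{t+1},b_{t+1})$ within $O(\delta^2)$ of $I_{t+1}$;

(b) if $v_tv_{t'}$ is a contact edge and $t,t'$ are not bad, then $d_{M'}(b_t,b_{t'})=d_M(a_t,a_{t'})$.

*Proof.* Proposition 5.2 and Lemma 3.2 give an admissible labeling. Let $J$ be the set of matched vertices of the path. By Proposition 6.3, it omits only boundedly many of them.

We construct the basis required by Proposition 3.4. First place layers $2,\dots,6m$ in order of level. Each of their vertices outside $V_0$ has at least $2m-3\ge m$ lower neighbors in these layers.

Next place layer 1 in order of level. Below the top level, each vertex has two neighbors in layer 2, and at least $2(m-2)-1$ lower neighbors in layer 1 outside $J$. At the top level the corresponding numbers are 1 and $2(m-2)$. In both cases the total is at least $m$, and no vertex of $J$ is used.

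Apply Proposition 3.4. Declare $t$ bad unless $v_tv_{t+1}$ is a flat edge with ends in $J$. The even and the odd edges of the path each form a disjoint family, so this gives boundedly many bad levels. Also declare bad the levels of the ends of the at most $4c$ exceptions in Proposition 3.4(b). The conclusions follow from Lemma 3.5. ∎

**Remark 7.2.** Take $\gamma$ inside any given open set, use no contacts, and keep only a fixed odd number $N>C(m)+3$ as the top level. Then $n$ depends only on $m$, and some level is not bad. The proof of Theorem B therefore works in degree 1 when $m\ge3$.

### 7.2 Passing to the limit

**Lemma 7.3.** Let $\lambda:[0,1]\to\Omega$ be Lipschitz. Suppose that $\lambda(s_i)=\lambda(s_i')$ for finitely many pairs, where all the parameters are distinct and interior. Then $\lambda$ is a uniform limit of smooth embedded arcs with uniformly bounded speed. These can be chosen to have disjoint contacts whose intervals shrink to $s_i,s_i'$ and whose widths tend to zero.

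*Proof.* Smooth $\lambda$ and restore the coincidences by small local modifications. Since $m\ge3$, a general perturbation preserving them is an immersed arc with no other self-intersections, and with independent tangent vectors at each double point.

Choose small intervals about $s_i$ and $s_i'$. Push one strand at each double point in a direction normal to both tangents. For a sufficiently small push, the arc is embedded and the intervals form contacts. ∎

**Theorem 7.4.** Let $m\ge3$. If $\mathbf D_{n,1}(X)\subset\mathbf D_{n,1}(Y)$ for all $n$, then $\dim M'=m$ and there is a Riemannian local isometry $f:\Omega\to M'$ with image in $Y$.

*Proof.* The dimension statement follows from Proposition 7.1. Fix $x_0\in\Omega$, and let $\alpha_1,\dots,\alpha_p$ be piecewise geodesic paths in $\Omega$ starting at $x_0$. We first find $I\in Q$ over $\{x_0\}\times Y$ such that

$(**)$ starting from $I$, the paths $\alpha_i$ roll to paths in $Y$, and paths with the same endpoint roll to paths with the same endpoint.

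Form a closed curve that runs along each $\alpha_i$ in turn, pauses at its endpoint, and returns along $\alpha_i$. Let $\lambda$ consist of $2C(m)+1$ repetitions of this curve. In each repetition, and for each pair $\alpha_i,\alpha_j$ with the same endpoint, mark one parameter in each of the two pauses. Keep all marked parameters distinct.

Apply Lemma 7.3 to obtain arcs $\gamma_k\to\lambda$. Along $\gamma_k$ take a wire with $\delta_k\to0$ sufficiently fast, and apply Proposition 7.1. Each level corresponds to a parameter of $\lambda$.

Along a subsequence, the parameters of the bad levels converge to at most $C(m)$ points. Each such point belongs to at most two closed repetitions. So some repetition has a neighborhood containing no bad level for all large $k$. Restrict to this repetition.

Join each $I_t$ to $I_{t+1}$ by rolling along the segment from $a_t$ to $a_{t+1}$, and then moving a distance $O(\delta_k^2)$ in a fiber of $Q\to M\times M'$. This gives curves $q_k$ in a compact subset of $Q$. There are $O(1/\delta_k)$ steps, so the moves in the fibers have total length tending to zero. The length of $q_k$ over a parameter interval $[s,s']$ is $O(|s-s'|)+o(1)$.

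A subsequence therefore converges uniformly to a Lipschitz curve $q$. This curve lies over $\lambda$ and over a curve in $Y$. Integrals of smooth 1-forms converge under uniform convergence with bounded length. Applying this on every subinterval to the forms annihilating the rolling distribution shows that $q$ is a rolling.

By Proposition 7.1(b), its projection to $M'$ takes equal values at each marked pair of parameters. Backtracking along a path reverses its rolling, so $q$ returns to its initial value $I$ after each excursion. This proves $(**)$.

For each finite family of paths, the set of $I$ satisfying $(**)$ is closed. The part of $Q$ over $\{x_0\}\times Y$ is compact. Hence one $I$ works for all piecewise geodesic paths from $x_0$.

Define $f(x)$ as the endpoint of the rolled image of any such path from $x_0$ to $x$. Let $I_x$ be the final value of the rolling along one of these paths. Extending that path by short geodesics gives
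$$f(\exp_x\zeta)=\exp_{f(x)}(I_x\zeta)$$
for small $\zeta$. So $f$ is smooth and $df_x=I_x$ is an isometry. ∎

*Proof of Theorem A.* After exchanging the manifolds if necessary, assume $\dim M'\le\dim M$. Theorem 7.4 shows that the dimensions agree, and then gives local isometries in both directions. These are finite Riemannian coverings. Comparing volumes shows that they have degree one. ∎

*Proof of Theorem C.* A local isometry from a connected open subset of $\mathbb R^m$ to $\mathbb R^m$ is the restriction of a rigid motion. Theorem 7.4 therefore gives one implication. The other follows from the definition of persistence sets. ∎

## 8 Discussion and Questions

The following questions are not settled here.

- **Does Theorem A hold for all surfaces, if every degree is allowed?** Theorem B covers generic surfaces and simply connected analytic ones. Our wires need $2m-3\ge m$, so they do not exist in dimension two.
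- **How small can $n(m)$ be?** Our value is very large, and we have not tried to optimize it.
- **Is the reconstruction quantitatively stable?** One would like to bound the Gromov–Hausdorff distance in terms of (1), under bounds on curvature, diameter and injectivity radius.
- **Do persistence sets determine all compact geodesic spaces?** For trees only degree 0 carries information [7], so a different method would be needed.

## References

1. W. Ambrose, Parallel translation of Riemannian curvature, *Ann. of Math.* 64 (1956).
2. D. Beers, H. A. Harrington, J. Leygonie, U. Lim, L. Theran, Fibers of point cloud persistence, arXiv:2411.08201.
3. A. J. Blumberg, I. Gal, M. A. Mandell, M. Pancia, Robust statistics, hypothesis testing, and confidence intervals for persistent homology on metric measure spaces, arXiv:1206.4581.
4. M. Boutin, G. Kemper, On reconstructing $n$-point configurations from the distribution of distances or areas, *Adv. Appl. Math.* 32 (2004).
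5. M. Golubitsky, V. Guillemin, *Stable Mappings and Their Singularities*, Springer, 1973.
6. M. Goff, Extremal Betti numbers of Rips complexes, arXiv:0910.0040.
7. M. Gómez, F. Mémoli, Curvature sets over persistence diagrams, arXiv:2103.04470.
8. P. Goričan, Ž. Virk, Critical edges in Rips complexes and persistence, arXiv:2304.05185.
9. S. J. Gortler, L. Theran, D. P. Thurston, Generic unlabeled global rigidity, arXiv:1806.08688.
10. M. Gromov, *Metric Structures for Riemannian and Non-Riemannian Spaces*, Birkhäuser, 1999.
11. S. Kobayashi, K. Nomizu, *Foundations of Differential Geometry*, vol. I, Interscience, 1963.
12. T. Kővári, V. T. Sós, P. Turán, On a problem of K. Zarankiewicz, *Colloq. Math.* 3 (1954).
13. S. Lim, F. Mémoli, O. B. Okutan, Vietoris–Rips persistent homology, injective metric spaces, and the filling radius, arXiv:2001.07588.
14. F. Mémoli, T. Needham, Distance distributions and inverse problems for metric measure spaces, arXiv:1810.09646.
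15. E. Solomon, A. Wagner, P. Bendich, From geometry to topology: inverse theorems for distributed persistence, arXiv:2101.12288.
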